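\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rqe}[thm]{Remark}

\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\eps{\varepsilon}

\begin{document}

\centerline{\Large\bf The quenched asymptotics}
\centerline{\Large\bf of a one-dimensional charged polymer}

\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} We study a lazy simple random walk on $\ZZ$ carrying i.i.d.\ centered charges, under the quenched Gibbs measure and at any temperature. Almost surely, the logarithm of the partition function is to first order a deterministic multiple of the total charge $|\Omega_n|$. For all but countably many values of the conjugate parameter, the energy, the range and the end-to-end distance obey laws of large numbers in which $|\Omega_n|$ replaces $n$, and the charge is spread evenly over the range. This identifies their quenched limit points. The main tool is a subadditive ergodic theorem on the scale $\sqrt n$.
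\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The charged polymer goes back to Kantor and Kardar \cite{KK91} and, in a directed form, to Derrida, Griffiths and Higgs \cite{DGH}. The positions of its monomers are given by a random walk $S=(S_n)_{n\ge0}$ with $S_0=0$ and law $\bP$. Their charges are i.i.d.\ real variables $\omega=(\omega_i)_{i\ge1}$ with law $\PP$. The total charge, the charge at $x$, the energy and the range are
$$\Omega_n:=\sum_{i=1}^n\omega_i,\qquad Q_n(x):=\sum_{i=1}^n\omega_i1_{(S_i=x)},$$
$$H_n:=\sum_xQ_n(x)^2,\qquad R_n:=\#\{S_1,\dots,S_n\}.$$
For $\beta>0$ and $h,f\in\RR$, the \emph{quenched} polymer measure is
$$d\bP_n^\omega:=Z_n^{-1}e^{-\beta H_n-hR_n+fS_n}\,d\bP,\qquad Z_n:=\bE\big[e^{-\beta H_n-hR_n+fS_n}\big].$$
The usual model is $h=f=0$. The parameter $h$ describes the solvent and $f$ is a pulling force. The \emph{annealed} model is obtained by averaging the Gibbs weight over $\omega$ before normalizing.

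The model is a close relative of random walk in random scenery \cite{KS79,CK}: if $\xi$ is a standard Gaussian scenery and $h=f=0$, then $Z_n$ is the characteristic function of $\sum_{i\le n}\omega_i\xi_{S_i}$ at $\sqrt{2\beta}$. Guillotin-Plantard, Hu and Schapira \cite{GHS} showed that the one-dimensional random walk in random scenery has no quenched limit law, and they described its limit points by Strassen's theorem \cite{Strassen}. Guillotin-Plantard and dos Santos \cite{GdS} did the same for the energy of the charged polymer under $\bP$, that is, at $\beta=0$. The case $\beta<0$ was studied by Hu, Khoshnevisan and Wouts \cite{HKW}.

The case $\beta>0$ is the physical one. Its annealed version was analyzed by Caravenna, den Hollander, P\'etr\'elis and Poisat \cite{CdHPP}, see also \cite{BdHP}. For the quenched model, the results of \cite{CdHPP} concern charges with a nonzero mean, and Poisat \cite{Poisat} gave a formula for the free energy per monomer of the directed version. For centered charges on $\ZZ$, exact enumerations in \cite{KK91} suggested a size of order $n^{0.57}$, whereas a subdiffusive behavior is expected in \cite{CdHPP}, where the problem is left open.

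In this paper we take the lazy simple random walk on $\ZZ$: for some $p\in(0,\frac12)$,
$$\bP(S_1=1)=\bP(S_1=-1)=p,\qquad \bP(S_1=0)=1-2p.$$
The charges are centered, with variance one and finite moments of all orders. Define
$$h_0(\beta):=-\log\sup_{\ell\ge1}\EE\big[e^{-\beta\Omega_\ell^2}\big],\qquad \D:=\big\{(\beta,h,f):\beta>0,\ |f|<h+h_0(\beta)\big\}.$$
The function $h_0$ is positive and concave. Hence $\D$ is open and convex, and it contains $(\beta,0,0)$ for every $\beta>0$. Given two numbers $\gamma_+,\gamma_-$, we write $\gamma(q):=\gamma_+q$ for $q\ge0$ and $\gamma(q):=\gamma_-|q|$ for $q<0$. Finally, let $\mathcal N$ be a standard Gaussian variable and
$$a_n:=|\Omega_n|+\sqrt n .$$

\begin{thm}\label{T:1}
There are concave functions $\gamma_+,\gamma_-:\D\to(0,\infty)$ such that, for every $(\beta,h,f)\in\D$ and $\PP$-a.e.\ $\omega$,
$$-\log Z_n=\gamma(\Omega_n)+o(a_n),\qquad n\to\infty.$$
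In particular $-n^{-1/2}\log Z_n$ converges in law to $\gamma(\mathcal N)$.
\end{thm}

Of course $\gamma_+=\gamma_-$ for symmetric charges. Although $\log Z_n$ lives on the scale of Donsker's theorem, its leading term ignores the shape of the path $(\Omega_i)_{i\le n}$ and retains only its endpoint. The same holds for the geometry of the polymer. Let $R_n(y)$ be the number of sites of $\{S_1,\dots,S_n\}$ in $(-\infty,y]$, and let $\Omega_n(y):=\sum_{x\le y}Q_n(x)$.

\begin{thm}\label{T:2}
Let $(\beta,h,f)\in\D$. For $\PP$-a.e.\ $\omega$, each of the convergences
\begin{equation}\label{LLN}
\frac{H_n-\partial_\beta\gamma(\Omega_n)}{a_n}\to0,\qquad
\frac{R_n-\partial_h\gamma(\Omega_n)}{a_n}\to0,\qquad
\frac{S_n+\partial_f\gamma(\Omega_n)}{a_n}\to0
\end{equation}
holds in $\bP_n^\omega$-probability, provided the derivatives of $\gamma_\pm$ that it involves exist. When the other two parameters are fixed, this excludes at most countably many values of the third.

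If $v_\pm:=\partial_h\gamma_\pm$ exist, then they are positive and, with $\pm$ the sign of $\Omega_n$,
\begin{equation}\label{profile}
\frac1{a_n}\max_{y\in\ZZ}\Big|\Omega_n(y)\mp\frac{R_n(y)}{v_\pm}\Big|\to0\qquad\text{in $\bP_n^\omega$-probability.}
\end{equation}
In that case, for $\PP$-a.e.\ $\omega$, the weak limit points of the law of $R_n/(2n\log\log n)^{1/2}$ under $\bP_n^\omega$ are the Dirac masses at the points of $[0,\max(v_+,v_-)]$, while under $\EE\,\bP^\omega_n$ the variable $R_n/\sqrt n$ converges in law to $v(\mathcal N)$. The last sentence also holds for $H_n$, with $\partial_\beta\gamma_\pm$ in place of $v_\pm$.
\end{thm}

\begin{rqe}\label{R:3}\rm
(i) We shall obtain $\gamma_\pm=\min\{\gamma_{1,\pm}(\beta,h-|f|),\gamma_{2,\pm}(\beta,h)\}$. The first term is the cost per unit charge of a \emph{rod}, whose ends lie at opposite extremes of the range. The second is that of a \emph{hairpin}, whose ends lie at the same extreme. Let $f>0$ and let $\gamma_\pm$ be differentiable at $(\beta,h,f)$. According to which term is the minimum, $s\mapsto\gamma_\pm(\beta,h+s,f+s)$ or $s\mapsto\gamma_\pm(\beta,h,f+s)$ is locally maximal at $0$. By \eqref{LLN}, for each sign of $\Omega_n$ we then have $S_n=R_n+o(a_n)$ or $S_n=o(a_n)$.

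(ii) We do not decide which shape wins, and we do not prove that the countable exceptional sets are empty. At a given value of $h$, such as $h=0$, the proof only places $R_n$ between $|\Omega_n|$ times the right derivative and $|\Omega_n|$ times the left derivative of $\gamma_\pm$ in $h$, up to $o(a_n)$. Both derivatives are positive and finite.

(iii) The periodic walk $p=\frac12$, used in \cite{CdHPP}, is not covered, and Theorem \ref{T:1} cannot hold for it as stated. Even and odd monomers then never meet, so their two total charges cannot cancel. The periodic walk with charges on its even monomers only corresponds, for $h=f=0$, to $p=\frac14$.
\end{rqe}

The picture behind these results is the necklace proposed by Kantor and Kardar \cite{KK95} for Coulomb interactions, see also \cite{WK}: neutral segments of the chain collapse into globules, joined by strings which carry the excess charge. We shall show that a nearly neutral segment of length $t$ can be folded at a cost $t^\alpha$ with $\alpha<\frac12$. The segments between the ladder epochs of $(\Omega_i)$ are nearly neutral and their lengths have a moment of order $\alpha$, so the chain can be folded at a cost of order $|\Omega_n|$. The following general result turns this into an exact asymptotic.

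We say that events indexed by $n$ hold \emph{with overwhelming probability} (w.o.p.) if their complements have probability $O(n^{-k})$ for every $k$. Let $X_1,X_2,\dots$ be i.i.d.\ letters in a measurable space. Let $q$ be a real function such that $q(X_1)$ is centered and non-degenerate, with finite moments of all orders, and put $q_t:=q(X_1)+\dots+q(X_t)$. Let $b$ be a measurable real function of finite words which vanishes on the empty word, and put $b_{s,t}:=b(X_{s+1}\cdots X_t)$.

\begin{thm}\label{T:4}
Suppose that, for some $\alpha\in(0,\frac12)$ and $c_0\ge0$,

{\rm(a)} $b(ww')\le b(w)+b(w')$ for all words $w,w'$;

{\rm(b)} $b(X_1)^+$ has finite moments of all orders;

{\rm(c)} w.o.p., either $|q_n|>n^{1/5}$ or $b_{0,n}\le n^\alpha$;

{\rm(d)} $\EE\exp(c_0|q_n|-b_{0,n})\le1$ for all $n$.

\noindent Then there are constants $\gamma_\pm\in[c_0,\infty)$ and $C$ such that, for every $\eps>0$, w.o.p.,
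\begin{equation}\label{up}
b_{0,t}\le\gamma(q_t)+\eps|q_t|+n^{\alpha+\eps}\qquad\text{for all }t\le n,
\end{equation}
and, for all $n\ge1$ and $z>0$,
\begin{equation}\label{low}
\PP\big(b_{0,t}\le\gamma(q_t)-z\text{ for some }t\le n\big)\le Cn^\alpha/z .
\end{equation}
Consequently $b_{0,n}=\gamma(q_n)+o(|q_n|+\sqrt n)$ almost surely.
\end{thm}

Condition (d) holds with $c_0=0$ whenever $b\ge0$. To prove Theorem \ref{T:1}, we apply Theorem \ref{T:4} to rods and to hairpins. The free energy $-\log Z_n$ itself is not subadditive, since distant parts of the chain may attract or repel each other. We therefore cut an arbitrary configuration in space, and compare each part with a rod or a hairpin. This is done in Section \ref{S:Proofs}.

\section{Proofs}\label{S:Proofs}

By symmetry we assume $f\ge0$. The letters $c,C$ denote positive constants which may change from line to line. We use two classical facts. By the Marcinkiewicz--Zygmund inequality, independent centered variables satisfy
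\begin{equation}\label{MZ}
\Big\|\sum_iY_i\Big\|_k\le C_k\Big(\sum_i\|Y_i\|_k^2\Big)^{1/2},\qquad k\ge2 .
\end{equation}
Next, a centered non-degenerate random walk $(q_t)$ with finite variance has integrable ladder heights (\cite{Feller}, XVIII.5), and by Kozlov \cite{Kozlov},
\begin{equation}\label{Koz}
\PP\Big(\max_{s\le t}q_s\le x\Big)\le C(1+x)\,t^{-1/2},\qquad x\ge0,\ t\ge1 .
\end{equation}

The \emph{weight} of a path $(x_1,\dots,x_k)$ is $\prod_{i<k}\bP(S_1=x_{i+1}-x_i)$. It is invariant under translation, reflection and time reversal. We write $q(w)$ for the sum of the letters of a real word $w$, and $|w|$ for its length.

Our basic objects are bridges, as in the work of Hammersley and Welsh \cite{HW} on self-avoiding walks. Let $j\in\{1,2\}$, $h_1:=h-f$ and $h_2:=h$. For nonempty real words $w^1,\dots,w^j$, take independent copies $S^1,\dots,S^j$ of $S$ and let
$$H:=\sum_x\Big(\sum_{i,t}w^i_t1_{(S^i_t=x)}\Big)^2 .$$
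Let $E_L$ be the event that $1\le S^i_t\le L=S^i_{|w^i|}$ for all $i\le j$ and $1\le t\le|w^i|$. Define
$$B_j(w^1,\dots,w^j):=\sum_{L\ge1}e^{-h_jL}\,\bE\big[e^{-\beta H};E_L\big],\qquad b_j:=-\log B_j .$$
Two bridges placed end to end occupy disjoint sites. Hence $b_j$ is subadditive under componentwise concatenation. We regard $j$ words of the same length as one word with letters in $\RR^j$. In Theorem \ref{T:4}, we then take for $X_1$ a vector of $j$ independent charges, and for $q$ the sum of the coordinates. Fix from now on
$$\delta:=\tfrac1{200},\qquad\alpha:=\tfrac12-\delta .$$
The first two lemmas establish condition (c).

\begin{lem}\label{L:signs}
Fix $0<\underline u<\overline u$. Let $\underline u\le|u_i|\le\overline u$ for $1\le i\le\nu$, and let $\chi_i$ be independent fair signs. If $\nu$ is large enough and $|z|\le c\nu$, then
$$\PP\Big(\Big|z+\frac12\sum_{i=1}^\nu\chi_iu_i\Big|\le\overline u\Big)\ge c\,\nu^{-1/2}e^{-Cz^2/\nu}.$$
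\end{lem}

{\noindent\bf Proof:} We may assume $u_i>0$. Start with all signs negative and flip them one by one, in a uniform random order. Let $Y_k$ be the value of $z+\frac12\sum\chi_iu_i$ after $k$ flips. The probability to be bounded equals
$$\sum_k2^{-\nu}\binom\nu k\PP(|Y_k|\le\overline u).$$
The increments of $(Y_k)$ lie in $[\underline u,\overline u]$. For $k_0:=\lfloor\nu/2\rfloor$, the variance formula for sampling without replacement gives $\EE(Y_{k_0}-z)^2\le C\nu$. So with probability at least $\frac12$, there is a $k$ with $|Y_k|\le\overline u$ and $|k-k_0|\le C(|z|+\sqrt\nu)\le\nu/4$. For such $k$, Stirling's formula gives $2^{-\nu}\binom\nu k\ge c\nu^{-1/2}e^{-Cz^2/\nu}$. $\Box$

\begin{lem}\label{L:fold}
For $j=1,2$, the function $b_j$ satisfies condition {\rm(c)}.
\end{lem}

{\noindent\bf Proof:} Consider $j$ words of $n$ independent charges each, with total charge $q_n$. We construct random bridges in which the charge is balanced first between large cells and then across every edge. Let $\kappa\asymp n^{4\delta}$ be an odd integer and
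$$r:=\lfloor n^{1/4-3\delta}\rfloor,\qquad L:=\kappa r\asymp n^{1/4+\delta},\qquad N:=\kappa^5,\qquad t:=\lfloor n/\kappa^8\rfloor .$$
Split $[1,L]$ into consecutive cells $C_1,\dots,C_\kappa$ of $r$ sites, and fix a site $o$ in the middle cell. We write $Y\preceq Y'$ if, for every $\eps>0$, we have $Y\le n^\eps Y'$ w.o.p.\ under the joint law of the charges and the construction, uniformly in the sites, edges or intervals involved.

Put $\varphi(x):=\sin\frac{\pi x}{L+1}$ and $\lambda:=1-2p(1-\cos\frac\pi{L+1})$. The \emph{confined walk} in $[1,L]$ is the stationary Markov chain with transitions $\bP(S_1=y-x)\varphi(y)/(\lambda\varphi(x))$. It is reversible for
$$\mu(x):=\frac{2\varphi(x)^2}{L+1}\asymp\frac{\min(x,L+1-x)^2}{L^3}.$$
It gives to a path of $k$ steps a probability at most $\lambda^{-k}\le e^{Ck/L^2}$ times its weight. The confined walk in a cell is defined in the same way, with $r$ in place of $L$.

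Cut the first word into a \emph{main segment} and $N$ \emph{blocks} of $t$ letters, with a \emph{connector} of $2L$ letters at both ends of the word and between any two of these parts. If $j=2$, cut the second word into a connector, a main segment and a connector. Each main segment has at least $n/2$ letters.

\smallskip
\emph{Step 1: the main segments.} They follow independent confined walks in $[1,L]$, independent of the charges. Let $\ell(x)$ be their total number of visits to $x$. Put $M(x):=n\mu(x)$ and $M(I):=\sum_{x\in I}M(x)$.

Denote by $x_0,x_1,\dots$ and $u_0,u_1,\dots$ the positions and charges of the first main segment. Fix $0<\underline u<\overline u$ with $\PP(\underline u\le|\omega_1|\le\overline u)>0$. An odd index $i$ is a \emph{switch} of the edge $e$ if $\{x_{i-1},x_{i+1}\}=e$ and $\underline u\le|u_i|\le\overline u$. Given the charges and all the other positions, the switches sit independently at either end of their edge with probability $\frac12$. This uses $p<\frac12$. Let $\nu_e$ be the number of switches of $e$. We claim that
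\begin{equation}\label{loc}
\ell(x)\preceq M(x)\preceq\nu_e\qquad\text{for }x\in e .
\end{equation}

For both chains $(x_i)$ and $(x_{2i})$, the conductance of $\{x,x+1\}$ is at least $c\mu(x)$. By the commute time identity \cite{LP}, all mean hitting times are at most $C\sum_x\mu(x)^{-1}\le CL^3=o(n)$. Start the walk at $x$ and stop it at its first visit to $x$ after time $n$. Its mean number of visits to $x$ is $\mu(x)$ times its mean duration, hence at most $2M(x)$. By the Markov property, $\ell(x)/M(x)$ has uniformly exponential tails. This is the first half of \eqref{loc}.

For the second half, the event $\{x_{2i}=x,\ x_{2i+2}=x+1,\ \underline u\le|u_{2i+1}|\le\overline u\}$ has stationary probability at least $c\mu(x)$. By Kac's formula, from any starting point, the mean time needed for $k:=\lceil n^{-\eps}M(x)\rceil$ occurrences is at most $CL^3+Ck/\mu(x)\le Cn^{1-\eps}$, if $\eps$ is small. By the Markov property, this time exceeds $n/3$ with probability at most $2^{-cn^\eps}$. This proves \eqref{loc}.

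Let $\bar Q(I)$ be the charge left in the interval $I$ by the main segments, when the charge of each switch is shared equally between the ends of its edge. We apply \eqref{MZ} to the true charge in $I$, given the paths, and to the signs of the switches of the two edges bounding $I$. With \eqref{loc}, this gives
\begin{equation}\label{Qbar}
|\bar Q(I)|\preceq\sqrt{M(I)} .
\end{equation}

\emph{Step 2: the blocks.} For $2\le i\le\kappa-1$ let $C'_i:=C_i$, except that $C'_2:=C_1\cup C_2$ and $C'_{\kappa-1}:=C_{\kappa-1}\cup C_\kappa$. By \eqref{Qbar}, $\sum_i|\bar Q(C'_i)|\preceq\sqrt{\kappa n}$. The absolute charge of a block is $\preceq\sqrt t$. By the central limit theorem and a binomial estimate, w.o.p.\ the positive blocks, and also the negative blocks, carry an absolute charge of at least $cN\sqrt t\asymp\kappa\sqrt n$ in total.

We can therefore go through the cells $C_2,\dots,C_{\kappa-1}$ other than the middle one, and allot to $C_i$ blocks of the appropriate sign until their total charge $A_i$ satisfies $|A_i+\bar Q(C'_i)|\preceq\sqrt t$. The remaining blocks go to the middle cell; if the procedure fails, all blocks go there. The connectors carry an absolute charge $\preceq NL\le\kappa\sqrt t$. So on the event $|q_n|\le n^{1/5}$, conservation of charge also controls the middle cell, and
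\begin{equation}\label{cells}
\sum_{i=2}^{\kappa-1}|A_i+\bar Q(C'_i)|\preceq\kappa\sqrt t\le\sqrt{n/\kappa^3}.
\end{equation}

Each block follows an independent confined walk in $[1,r]$, translated to its cell. Let $I$ be a subinterval of $C_i$. Given the charges and the main paths, the charge left in $I$ by the blocks is a sum of independent terms. By stationarity its mean is $\theta A_i$ for some $\theta\in[0,1]$. We apply \eqref{MZ} to this sum, and then to the charges within each block. This shows that the sum differs from $\theta A_i$ by $\preceq\sqrt{Nt}\le\sqrt{n/\kappa^3}$.

\smallskip
\emph{Step 3: the connectors.} Each connector goes straight to $o$, waits there, and goes straight to the first position of the next part, or to $L$ if it ends a word. It visits every site other than $o$ at most twice. We have now built $j$ paths in $E_L$.

Given the charges, these paths determine all the random choices made above. So the probability of each outcome is at most its probability for $j$ free walks, multiplied by
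\begin{equation}\label{cost}
\exp\big(C(n/L^2+Nt/r^2+NL)\big)\le\exp\big(Cn^{1/2-2\delta}\big).
\end{equation}

\emph{Step 4: the switches.} For an edge $e$ of $[1,L]$, let $D_e$ be the side of $e$ which does not contain $o$. Put $d:=|D_e|$ and $M_e:=nd^2/L^3$, so that $M_e\asymp M(x)$ for $x\in e$. The total charge in $D_e$ is
$$F_e=\bar F_e+\frac12\sum_{i\text{ switch of }e}\chi_iu_i,$$
where $\bar F_e$ does not depend on the position of any switch. We claim that, on the event $|q_n|\le n^{1/5}$,
\begin{equation}\label{flux}
\bar F_e^{\,2}\preceq\min(d,r)\,M_e .
\end{equation}
The connectors contribute $\preceq Nd\le\sqrt{M_e}$ to $|\bar F_e|$, since $N^2\le n/L^3$. If $d\le r$, no block meets $D_e$ and $M(D_e)\le CdM_e$, so \eqref{flux} follows from \eqref{Qbar}. If $d>r$, then $D_e$ consists of some whole sets $C'_i$ and a part of one more. This last set has $M(C'_i)\le CrM_e$, and moreover $n/\kappa^3\le rM_e$. So \eqref{flux} follows from \eqref{Qbar}, \eqref{cells} and the end of Step 2.

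By \eqref{loc} and \eqref{flux},
$$\bar F_e^{\,2}/\nu_e\preceq r,\qquad|\bar F_e|/\nu_e\preceq(L^3/n)^{1/2}\le n^{-1/10},\qquad n^{1/5}\preceq\nu_e .$$
Fix a small $\eps>0$. By Markov's inequality, w.o.p.\ the charges either have $|q_n|>n^{1/5}$, or are such that these three bounds hold for all $e$, with a factor $n^\eps$, with conditional probability at least $\frac12$. In the second case we apply Lemma \ref{L:signs} independently to each edge. With conditional probability at least $\exp(-Cn^\eps rL)$, we get $|F_e|\le\overline u$ for all $e$.

On this event every site other than $o$ has absolute charge at most $2\overline u$, so $H\le CL+2q_n^2\le Cn^{2/5}$. Since $rL\asymp n^{1/2-2\delta}$, \eqref{cost} gives $b_j\le Cn^{1/2-2\delta+\eps}\le n^\alpha$. $\Box$

\medskip
Condition (b) holds because $b_j(X_1)$ equals $\beta q(X_1)^2$ plus a constant. For (d), choose $\beta'\in(0,\beta)$ and $\eta>0$ such that
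\begin{equation}\label{slack}
h-f+h_0(\beta')>\eta .
\end{equation}
On $E_L$ all the sites of $[1,L]$ are visited, so $\EE e^{-\beta'H}\le e^{-h_0(\beta')L}$. By the Cauchy--Schwarz inequality, $(\beta-\beta')H+\eta L\ge c_0|q_n|$ with $c_0:=2\sqrt{(\beta-\beta')\eta}$. As the events $E_L$ are disjoint, (d) follows.

Theorem \ref{T:4}, whose proof below uses none of our lemmas, thus attaches constants $\gamma_{j,\pm}\in(0,\infty)$ to $b_j$. We define
$$\gamma_\pm:=\min(\gamma_{1,\pm},\gamma_{2,\pm}).$$

A \emph{loop} for a nonempty real word $w$ is a path $(x_1,\dots,x_{|w|})$ in $\{1,2,\dots\}$ which starts and ends at $1$. Let $\Lambda(w)$ be the sum over all loops of the weight times $e^{-\beta H-hR}$, where $H$ and $R$ are the energy and the range of the loop.

\begin{lem}\label{L:bridges}
{\rm(i)} Let $\eps>0$. W.o.p., every word $w=\omega_s\cdots\omega_t$ with $1\le s\le t\le n$ satisfies
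\begin{equation}\label{loop}
-\log\Lambda(w)\le\gamma_2(q(w))+\eps|q(w)|+n^{\alpha+\eps}.
\end{equation}

{\rm(ii)} Almost surely, $-\log Z_n\le\gamma(\Omega_n)+o(a_n)$.

{\rm(iii)} Let $w^1,\dots,w^j$ be independent words of i.i.d.\ charges, whose lengths are deterministic, positive and of sum at most $n$. If $q$ is their total charge, then
$$\PP\big(b_j(w^1,\dots,w^j)\le\gamma_j(q)-z\big)\le C(n^\alpha/z)^{1/2},\qquad z>0 .$$
\end{lem}

{\noindent\bf Proof:} (i) The case $|w|=1$ is clear. Otherwise let $w^1$ consist of the first $\lfloor|w|/2\rfloor$ letters of $w$, and $w^2$ of as many letters read backwards from the end. Two bridges of width $L$ are joined into a loop by a null step if $|w|$ is even, and by placing the middle letter at $L+1$ if $|w|$ is odd. Hence
$$\Lambda(w)\ge c\,e^{-\beta\max_iw_i^2}B_2(w^1,w^2).$$
It remains to use \eqref{up} with $\eps/2$ and a union bound over $s$ and $t$.

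(ii) We have $Z_n\ge B_1(\omega_1\cdots\omega_n)$ and $Z_n\ge p\,\Lambda(\omega_1\cdots\omega_n)$. We conclude by \eqref{up}, \eqref{loop} and the Borel--Cantelli lemma.

(iii) For $j=1$ this follows from \eqref{low}. For $j=2$, take an independent copy $(\tilde w^1,\tilde w^2)$. The words $w^1\tilde w^2$ and $w^2\tilde w^1$ have equal lengths, and
$$b_2(w^1\tilde w^2,w^2\tilde w^1)\le b_2(w^1,w^2)+b_2(\tilde w^1,\tilde w^2).$$
So \eqref{low} yields $\PP(b_2(w^1,w^2)\le\gamma_{2,+}q-z)^2\le Cn^\alpha/z$. The same holds with $-\gamma_{2,-}q$, and $\gamma_2(q)$ is the maximum of these two linear forms. $\Box$

\medskip
Let $\ell_n(x):=\#\{1\le i\le n:S_i=x\}$. The next lemma rests on the fact that a site visited $\ell$ times has an annealed weight $O(\ell^{-1/2})$, which is also used in \cite{CdHPP,BdHP}.

\begin{lem}\label{L:apriori}
There is a constant $A$ such that, almost surely, the events
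$$\A_n:=\Big\{H_n+\sum_x\log(1+\ell_n(x))\le Aa_n\Big\}$$
satisfy $\bP_n^\omega(\A_n)\to1$.
\end{lem}

{\noindent\bf Proof:} By the Berry--Esseen theorem, $\EE e^{-\beta'\Omega_\ell^2}\le C\ell^{-1/2}$. With \eqref{slack}, this gives some $\eta'\in(0,\beta-\beta')$ such that
$$e^{f-h}(1+\ell)^{\eta'}\,\EE e^{-\beta'\Omega_\ell^2}\le1\qquad\text{for all }\ell\ge1.$$
Now $S_n\le R_n$, and given $S$ the variables $Q_n(x)$ are independent. Hence
$$\bE\exp\Big(-\beta H_n-hR_n+fS_n+\eta'H_n+\eta'\sum_x\log(1+\ell_n(x))\Big)$$
has $\PP$-expectation at most $1$. Almost surely it is at most $n^2$ for large $n$, and then $\bP_n^\omega(\A_n^c)\le n^2e^{-\eta'Aa_n}/Z_n$. By Lemma \ref{L:bridges} (ii), this tends to $0$ if $A$ is large. $\Box$

\medskip
We now compare an arbitrary configuration with bridges. In view of \eqref{profile}, we allow a different value of $h$ to the left of a site $y$. Let $(\beta,h',f)\in\D$, let $\gamma'$ be the corresponding function, and set
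\begin{align*}
\Phi_y:={}&-\beta H_n+fS_n-h'R_n(y)-h\big(R_n-R_n(y)\big)\\
&+\gamma'\big(\Omega_n(y)\big)+\gamma\big(\Omega_n-\Omega_n(y)\big).
\end{align*}

\begin{lem}\label{L:cut}
Almost surely, $\max_{|y|\le n}\bE[e^{\Phi_y};\A_n]\le e^{o(a_n)}$.
\end{lem}

{\noindent\bf Proof:} Fix an integer $K\ge2$. Let $m$ be the power of $2$ in $[n,2n)$, and put
$$\zeta:=\frac\delta{100K},\qquad g:=\lfloor m^{1-\zeta}\rfloor,\qquad\Delta:=m^{1/2-\zeta/4}.$$
All statements below hold almost surely for large $n$. In particular $a_n\le\sqrt n\log n$.

\smallskip
\emph{Step 1: cutting the range.} The \emph{marked times} are $1$, $n$ and the multiples of $g$ in $[1,n]$. Among them, let $t_-$ and $t_+$ be the first at which $S$ is minimal and maximal. The \emph{marked sites} are $S_1,S_n,S_{t_-},S_{t_+}$ and $y$. Call a site \emph{bad} if it is marked or visited more than $K$ times. Let $J$ be the union of the maximal intervals of bad sites which contain a marked site. On $\A_n$,
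\begin{equation}\label{J}
|J|\le5+\frac{Aa_n}{\log K},\qquad\sum_{x\in J}|Q_n(x)|\le\sqrt{|J|H_n}\le\frac{2Aa_n}{\sqrt{\log K}} .
\end{equation}

The rest of the range consists of at most six intervals, called \emph{zones}. The walk enters and leaves a zone $I$ only through endpoints of $I$ adjacent to $J$, and these are not bad. So the times spent in $I$ form at most $2K$ intervals, called the \emph{pieces} of $I$. Each piece starts at the endpoint of $I$ where the previous one finished. A zone is of \emph{type $1$} if it lies between $S_1$ and $S_n$. It is \emph{outer} if it does not lie between $S_{t_-}$ and $S_{t_+}$. Otherwise it is of \emph{type $2$}.

The \emph{outline} of the path is the list of $t_\pm$, the marked sites, $J$, the zones, and the pieces with their first and last positions. There are at most $n^{C_K}$ outlines. Fix one. For a zone $I$, let $q_I$ be the total charge of its pieces. Let $(h_I,\gamma_I)$ be $(h',\gamma')$ if $I$ is to the left of $y$, and $(h,\gamma)$ otherwise; for type $1$ we subtract $f$ from $h_I$. Put
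$$Y_I:=e^{\gamma_I(q_I)-h_I|I|}\sum(\text{product of the weights})\,e^{-\beta H_I}.$$
The sum runs over the paths of the pieces which have the prescribed ends, stay in $I$, cover $I$, and produce an energy $H_I\le Aa_n$.

We have $S_n\le1+|J|+\sum_{I\text{ of type }1}|I|$, and the functions $\gamma,\gamma'$ are subadditive. The steps which are not inside a piece have total weight at most $1$. By \eqref{J}, the outline therefore contributes to $\bE[e^{\Phi_y};\A_n]$ at most
$$\exp\big(Ca_n/\sqrt{\log K}\big)\prod_IY_I,$$
where $C$ does not depend on $K$. Since $K$ is arbitrary, it suffices to prove that, for fixed $K$ and uniformly over outlines,
\begin{equation}\label{YI}
Y_I\le e^{o(\sqrt n)}.
\end{equation}

\emph{Step 2: short words.} By \eqref{MZ}, every word $w$ of at most $g$ consecutive letters of $\omega_1\cdots\omega_{2m}$ satisfies
\begin{equation}\label{short}
|q(w)|\le m^{\zeta/8}\sqrt g=o(\Delta).
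\end{equation}
Apply \eqref{loop} with $\eps=\delta/2$ and the parameters $(1,1,0)$. For these parameters we get $\Lambda(w)\ge2e^{-\Delta}$. The loops with $H+R>\Delta$ contribute at most $e^{-\Delta}$. Hence the loops for $w$ with $H+R\le\Delta$, which we call \emph{small}, have total weight at least $e^{-\Delta}$.

\smallskip
\emph{Step 3: outer and narrow zones.} The pieces of an outer zone contain no marked time, so $q_I=o(\sqrt n)$ by \eqref{short}. Without the constraint on $H_I$, the variable $Y_Ie^{-\gamma_I(q_I)}$ has expectation at most $e^{-(h_I+h_0(\beta))|I|}\le1$. By the Borel--Cantelli lemma it is at most $n^{C_K+2}$ for all outlines. This gives \eqref{YI}.

If $|I|\le\Delta$, then either $Y_I=0$ or $|q_I|\le\sqrt{\Delta Aa_n}=o(\sqrt n)$, and \eqref{YI} holds again.

\smallskip
\emph{Step 4: the other zones.} Let $I$ be of type $j\in\{1,2\}$, with $|I|>\Delta$. Let $U\subset[1,2m]$ be the union of the intervals $(ig,(i+1)g]$ which meet a piece of $I$. Removing the pieces from each of these intervals leaves at most $4K$ subintervals in all, which we call \emph{fillers}. By \eqref{short}, the total charge $q_U$ of the letters indexed by $U$ is $q_I+o(\sqrt n)$.

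Take a term of the sum defining $Y_I$, and choose a small loop for each filler. We build a path indexed by $U$. On the pieces it is the given path. On a filler it is the chosen loop, translated and reflected so as to point into $I$, and based at the endpoint where the previous piece finished (or where the first piece starts). Successive parts are joined by null steps. This path stays in $I$, and its energy is at most
$$\big(\sqrt{H_I}+4K\sqrt\Delta\big)^2\le H_I+o(\sqrt n).$$

If $j=1$, the path goes from one end of $I$ to the other. It is thus a bridge for the word $w^1:=(\omega_i)_{i\in U}$. If $j=2$, suppose for instance that $I$ is to the right of $S_1$ and $S_n$. Then $t_+$ is a multiple of $g$. The part indexed by $U\cap[1,t_+]$ crosses $I$ from left to right, and the remaining part crosses it back. Reversing the latter, we obtain a pair of bridges for two words $w^1,w^2$. In both cases the construction is injective. Summing over the terms and the small loops, we get
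\begin{equation}\label{compare}
Y_I\le\exp\big(\gamma_I(q_U)-b_j(w^1,\dots,w^j)+o(\sqrt n)\big),
\end{equation}
where $b_j$ is computed with $h'$ or $h$, according to the side of $y$.

These words depend only on $U$, which is a union of at most $2K$ intervals with ends in $g\ZZ$, and on one more multiple of $g$. For a given $m$, there are at most $(Cm^\zeta)^{4K+1}\le C_Km^{\delta/20}$ choices. By Lemma \ref{L:bridges} (iii), for each choice the inequality
$$b_j(w^1,\dots,w^j)>\gamma_j(q_U)-m^{1/2-\delta/2}$$
fails with probability at most $Cm^{-\delta/4}$. These bounds are summable over the powers of $2$. So the inequality holds for all choices when $m$ is large, both for $h$ and for $h'$. Since $\gamma_j\ge\gamma$, and likewise for $h'$, \eqref{compare} implies \eqref{YI}. $\Box$

\medskip
We can now prove the three theorems, beginning with the general one.

\medskip
{\noindent\bf Proof of Theorem \ref{T:4}.} We construct $\gamma_+$, prove \eqref{low} with $\gamma_+q_t$ in place of $\gamma(q_t)$, and prove \eqref{up} for $q_t\ge0$. The rest follows by changing $q$ into $-q$, since $\gamma(q)=\max(\gamma_+q,-\gamma_-q)$.

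\smallskip
\emph{The constant.} Let $\mathcal T:=\{t\ge1:|q_t|\le|q(X_t)|\}$ and
$$V:=\sup_{t\in\mathcal T}\big(b_{0,t}^++|q_t|-2t^\alpha\big)^+ .$$
By (c), the term of index $t$ is present and nonzero with probability $O(t^{-k})$ for every $k$. By (a) and (b), it is bounded by a variable of $L^2$ norm $Ct$. Hence $\EE V<\infty$.

Let $0=\sigma_0<\sigma_1<\cdots$ be the strict ascending ladder epochs of $(q_t)$. Then $\sigma_1\in\mathcal T$, and $\EE\sigma_1^\alpha<\infty$ by \eqref{Koz}. So $\EE b_{0,\sigma_1}^+<\infty$. The words between successive ladder epochs are i.i.d., and Kingman's theorem \cite{Kingman} gives a constant $\gamma_+\in[-\infty,\infty)$ with
\begin{equation}\label{King}
\gamma_+=\lim_{k\to\infty}\frac{b_{0,\sigma_k}}{q_{\sigma_k}}=\inf_{k\ge1}\frac{\EE b_{0,\sigma_k}}{\EE q_{\sigma_k}}\qquad\text{a.s.}
\end{equation}
By (d), almost surely $b_{0,n}\ge c_0|q_n|-2\log n$ for large $n$. Moreover $\sigma_k^\alpha=O(k)$ by the law of large numbers. Hence $\gamma_+\ge c_0$. For $u>0$, the time $\tau(u):=\inf\{t:q_t\ge u\}$ is a ladder epoch and $q_{\tau(u)}/u\to1$. Therefore
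\begin{equation}\label{passage}
b_{0,\tau(u)}/u\to\gamma_+\qquad\text{a.s., as }u\to\infty .
\end{equation}

\emph{The lower bound.} The idea is that cheap words, if they were frequent, could be collected one after the other, while the other words are erased by waiting for the charge to return to its previous level.

Fix $n$ and $z$. Let $\rho:=\inf\{t:\gamma_+q_t-b_{0,t}\ge z\}$. Put $\theta:=\rho$ if $\rho\le n$, and $\theta:=\inf\{t\ge n:q_tq_n\le0\}$ otherwise. In the second case $\theta\in\mathcal T$. By \eqref{Koz}, $\PP(\theta>n+t)\le C\sqrt{n/t}$, so $\EE\theta^\alpha\le Cn^\alpha$. The gain $G:=\gamma_+q_\theta-b_{0,\theta}$ satisfies
$$G\ge z1_{(\rho\le n)}-C(\theta^\alpha+V).$$
It is thus enough to show that $\EE G\le0$.

Suppose that $\EE G>2c_1>0$. Iterating the stopping time $\theta$ gives times $\theta_1<\theta_2<\cdots$. By (a) and the law of large numbers, with probability tending to $1$,
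$$b_{0,\theta_k}\le\gamma_+q_{\theta_k}-2c_1k .$$
The tail bound on $\theta$ shows that $(\theta_k/k^2)$ is tight. By Kolmogorov's inequality, there is a constant $D$ such that the event $\{\max_{t\le\theta_k}|q_t|\le Dk\}$ has probability at least $\frac12$ for every $k$.

On this event, $\tau(2Dk)-\theta_k$ is the first passage time of the shifted walk at the level $u:=2Dk-q_{\theta_k}\in[Dk,3Dk]$. By the strong Markov property and \eqref{passage}, we have $b_{\theta_k,\tau(2Dk)}\le\gamma_+u+c_1k$ with conditional probability tending to $1$. Adding the two bounds, we obtain for large $k$
$$\PP\big(b_{0,\tau(2Dk)}\le2Dk\gamma_+-c_1k\big)\ge\tfrac13 .$$
This contradicts \eqref{passage}, and \eqref{low} follows.

\smallskip
\emph{The upper bound.} We may assume $6\eps<\alpha$. W.o.p., $|q(X_i)|$ and $b(X_i)$ are at most $n^\eps$ for all $i\le n$, and
\begin{equation}\label{neutral}
b_{s,t}\le n^\alpha\qquad\text{whenever $0\le s\le t\le n$ and }|q_t-q_s|\le n^\eps .
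\end{equation}
Indeed, we use (c) if $t-s\ge n^{5\eps}$, and (a) otherwise. We work on this event. The bound \eqref{neutral} applies to each word between successive ladder epochs in $[0,n]$.

By \eqref{King}, there is an integer $l$ such that the i.i.d.\ variables
$$Y_k:=b_{\sigma_{(k-1)l},\sigma_{kl}}-(\gamma_++\eps)\big(q_{\sigma_{kl}}-q_{\sigma_{(k-1)l}}\big)$$
are integrable with negative mean. Put $M:=ln^\alpha$, so that $Y_k\le M$ whenever $\sigma_{kl}\le n$. By dominated convergence, $M(\EE e^{\min(Y_1,M)/M}-1)\to\EE Y_1<0$. For large $n$, the maximal inequality for positive supermartingales then shows that all partial sums of $(\min(Y_k,M))_k$ are at most $Mn^{\eps/2}$, except with probability $\exp(-n^{\eps/2})$.

If $t\le n$ and $q_t=0$, then \eqref{up} follows from \eqref{neutral}. If $q_t>0$, then $\tau(q_t)\le t$ and $0\le q_{\tau(q_t)}-q_t\le n^\eps$. We split $X_1\cdots X_t$ into complete groups of $l$ ladder words, fewer than $l$ further ladder words ending at $\tau(q_t)$, and a last word to which \eqref{neutral} applies. This gives
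$$b_{0,t}\le(\gamma_++\eps)(q_t+n^\eps)+Mn^{\eps/2}+M,$$
which implies \eqref{up}. The last assertion follows from \eqref{up}, from \eqref{low} along the powers of $2$, and from the Borel--Cantelli lemma. $\Box$

\medskip
{\noindent\bf Proof of Theorem \ref{T:1}.} Lemma \ref{L:apriori}, and Lemma \ref{L:cut} with $h'=h$ and $y=n$, give $Z_n\le\exp(-\gamma(\Omega_n)+o(a_n))$. The opposite bound is Lemma \ref{L:bridges} (ii). Almost surely $\pm\Omega_n\ge\sqrt n$ infinitely often, and along these times $-\log Z_n/|\Omega_n|\to\gamma_\pm$. Since $-\log Z_n$ is concave in $(\beta,h,f)$, so are $\gamma_\pm$. The convergence in law follows from the central limit theorem. $\Box$

\medskip
{\noindent\bf Proof of Theorem \ref{T:2}.} Write $\bE_n^\omega$ for the expectation under $\bP_n^\omega$. By Theorem \ref{T:1}, almost surely, for all small rational $s$,
$$\log\bE_n^\omega e^{sH_n}=\log\frac{Z_n(\beta-s,h,f)}{Z_n(\beta,h,f)}=s\,\partial_\beta\gamma(\Omega_n)+o(s)|\Omega_n|+o(a_n),$$
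where $o(s)$ is uniform in $n$. Markov's inequality, with $s$ small and of either sign, gives the first convergence in \eqref{LLN}. The other two are proved in the same way. With one-sided derivatives, this argument gives the bounds of Remark \ref{R:3} (ii).

We prove \eqref{profile} along the times at which $\Omega_n\ge0$; the other case is symmetric. Take $h'=h-s$ in Lemma \ref{L:cut}. Since $\gamma(q)\ge\gamma_+q$ and $\gamma'(q)\ge\gamma'_+q$ for all $q$, this lemma and Theorem \ref{T:1} give
$$\max_{|y|\le n}\bE_n^\omega\Big[\exp\big(sR_n(y)-(\gamma_+-\gamma'_+)\Omega_n(y)\big);\A_n\Big]\le e^{o(a_n)}.$$
Here $\gamma_+-\gamma'_+=sv_++o(s)$, and on $\A_n$ we have $|\Omega_n(y)|\le\sqrt{H_nR_n}\le2Aa_n$. Given $\eps>0$, take $|s|$ small and use both signs of $s$. For large $n$ and all $|y|\le n$, we obtain
$$\bP_n^\omega\big(|R_n(y)-v_+\Omega_n(y)|>\eps a_n,\ \A_n\big)\le2e^{-\eps|s|a_n/3}.$$
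A union bound over $y$ and Lemma \ref{L:apriori} show that $\max_y|R_n(y)-v_+\Omega_n(y)|/a_n\to0$ in probability. When $\Omega_n\ge\sqrt n$, we have $R_n\ge\Omega_n^2/H_n\ge\Omega_n/(2A)$ on $\A_n$. Hence $v_+>0$, and \eqref{profile} follows. By concavity, the one-sided derivatives in $h$ are then positive everywhere.

Finally, the set of limit points of $\Omega_n/(2n\log\log n)^{1/2}$ is almost surely $[-1,1]$ by \cite{Strassen}, and $\Omega_n/\sqrt n$ converges in law to $\mathcal N$. Together with \eqref{LLN}, this gives the remaining assertions. $\Box$

\end{document}
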